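\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\FK}{\mathcal{F}\mathcal{K}_{d-1}^{\alpha}}

\begin{document}

\title[Brownian Motion with Forward-Kato Drift]{Brownian Motion with Forward-Kato Drift: A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $dX_t=dW_t+b(t,X_t)dt$, $X_s=x$, in $\Rd$. A theorem of P.~Jin states that it has a unique weak solution for every $(s,x)$ if $|b|$ lies in the forward-Kato class $\FK$ for some $\alpha\in(0,1/2)$. We give a short, self-contained proof, valid in every dimension. The main point is that one explicit finite measure, with respect to which $b$ is integrable, dominates the occupation measures of all solutions of the equation and of its truncations. Existence then comes from dominated convergence, and uniqueness from a contraction in total variation.
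\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the stochastic differential equation
\begin{equation}\label{sde}
\begin{cases}
dX_t=dW_t+b(t,X_t)\,dt, & t\ge s,\\
X_s=x,
\end{cases}
\end{equation}
driven by a Brownian motion $W$ in $\Rd$, $d\ge1$. The drift is a Borel map from $H:=[0,\infty)\times\Rd$ to $\Rd$, and $(s,x)\in H$. Of a weak solution we require only that the equation make sense, that is,
\begin{equation}\label{int}
\int_s^t|b(u,X_u)|\,du<\infty\quad\text{for all }t\ge s,\quad\text{a.s.}
\end{equation}
No moment bound for this integral is assumed.

Girsanov's theorem solves \eqref{sde} for bounded drifts and for some unbounded ones; see \cite{Po,St}. Bass and Chen \cite{BC} treated time-independent drifts in the Kato class $\mathcal K_{d-1}$, including measures, by expanding the resolvent of the solution around that of Brownian motion. Jin \cite{Jin} extended their method to time-dependent drifts. His hypothesis is that $|b|$ belongs to the \emph{forward-Kato class} $\FK$ for some $\alpha\in(0,1/2)$. This means that $N_h^{\alpha,+}(|b|)\to0$ as $h\downarrow0$, where
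\[
N_h^{\alpha,+}(f):=\sup_{(r,z)\in H}\int_0^h\!\!\int_{\Rd}t^{-\frac{d+1}{2}}e^{-\alpha|y|^2/t}\,|f(r+t,z+y)|\,dy\,dt.
\]
Under this hypothesis, and for $d\ge3$, he showed that \eqref{sde} has a unique weak solution for each $(s,x)$ \cite[Theorem 6.1]{Jin}.

The proof in \cite{Jin} begins with drifts of small support. These are mollified, the mollifications are shown to converge in the Kato norm, and the corresponding resolvents are expanded with the help of Gaussian heat kernel bounds and compared term by term. Tightness is derived from the strong Markov property. For uniqueness, a measurable family of solutions is glued to an arbitrary solution at stopping times, and regular conditional distributions are used. A second gluing removes the restriction on the support.

We prove the same theorem (Theorem \ref{main}) without any of these steps. Taking absolute values inside every term of the resolvent expansion produces a finite measure $\nu$ on $H$, with $b\in L^1(\nu)$. One application of It\^o's formula shows that $\nu$ dominates the discounted occupation measure of \emph{every} solution from the given starting point, for \emph{every} drift $\beta$ with $|\beta|\le|b|$. The drift can therefore be approximated in the ordinary space $L^1(\nu)$, where truncations converge and continuous functions are dense. This gives existence. For two solutions, the difference of the occupation measures has a finite weighted total variation which is at most half of itself. This gives uniqueness. The whole argument takes place at one starting point and on the whole time axis.

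Several ingredients are borrowed. The perturbation series goes back to \cite{Po,BC,Jin}, and the use of the semigroup property in Lemma \ref{small} follows \cite[Proposition 3.5]{Jin}. Stopping when $\int|b|$ reaches a given level appears in \cite{BC,Jin}. Combining this with It\^o's formula is a known route to Krylov estimates \cite{Zh}; Du and Wei \cite[Appendix B]{DW} carry it out with discounted occupation measures for $L^p$ drifts. Passing to the limit in a measurable drift through continuous approximations is Krylov's method \cite[Section 2.6]{Kr}, and our induction on finite-dimensional distributions is adapted from \cite[Theorem 4.4.2]{EK}. The contribution of this note is the domination by $\nu$ and the resulting short proof.

The closest later work that we know is that of Ren and Zhang \cite{RZ} on kinetic equations. They use a Krylov estimate in the Kato norm and solve the backward equation with singular drift. Their Kato condition is two-sided in time, and their solutions are assumed to have absolutely continuous marginals. For measure-valued drifts see also \cite{ZZ}, and for larger classes of drifts, where uniqueness is often known only within a restricted class of solutions, see the survey \cite{Ki}.

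Section 2 fixes the notion of solution. Section 3 contains the only estimate that uses the Kato condition. The measure $\nu$ is introduced in Section 4, and Section 5 proves existence and uniqueness. We write $\sigma(g)=\int g\,d\sigma$, and $|\sigma|$ for the total variation of a signed measure $\sigma$. The symbol $\CD$ stands for the set of \emph{nonnegative} functions in $C_c^\infty(\R^{1+d})$, restricted to $H$.

\section{Preliminaries}

Let $X$ be the coordinate process on $\Omega=C([0,\infty);\Rd)$ and let $(\CM_t)$ be its filtration, augmented in the usual way when a measure is given. We call a probability measure $\bP$ on $\Omega$ a \emph{solution with drift $b$} starting from $(s,x)$ if $X_t=x$ for $t\le s$ a.s., \eqref{int} holds, and
\[
W_t:=X_t-x-\int_s^tb(u,X_u)\,du,\qquad t\ge s,
\]
is an $(\CM_t)$-Brownian motion. These measures are exactly the laws of the weak solutions of \eqref{sde}.

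They are also exactly the solutions of the martingale problem for $L_t=\frac12\Delta+b(t,\cdot)\cdot\nabla$. In that problem the condition on $W$ is replaced by the requirement that $f(X_t)-\int_s^tL_uf(X_u)\,du$ be a martingale for each $f\in C_c^\infty(\Rd)$. One implication is It\^o's formula. For the other, take $f$ equal to $y_i$ and to $y_iy_j$ on large balls and apply L\'evy's characterization; see \cite[Section 5.4]{KS}.

Replacing $b$ by $b(s+\cdot,\cdot)$ does not increase $N_h^{\alpha,+}(|b|)$. So we take $s=0$ and fix $x$, and all solutions below start from $(0,x)$.

We shall pass from smooth to Borel test functions as follows.

\begin{lemma}\label{test}
Let $\sigma$ be a finite signed measure and $\kappa$ a finite measure on $H$. If $|\sigma(g)|\le\kappa(g)$ for all $g\in\CD$, then $|\sigma|\le\kappa$.
\end{lemma}

\begin{proof}
The indicator of a compact set is a bounded pointwise limit of functions in $\CD$. Hence $|\sigma(A)|\le\kappa(A)$ for compact $A$, and by regularity for Borel $A$. Apply this to the two parts of a Hahn decomposition.
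\end{proof}

\section{A Gradient Estimate for the Resolvent of Brownian Motion}

From now on $|b|\in\FK$ with $0<\alpha<1/2$. Put
\[
w:=1+|b|,\qquad p_t(y):=(2\pi t)^{-d/2}e^{-|y|^2/2t},\qquad k_t:=p_t+|\nabla p_t|.
\]
For $\lambda>0$ and Borel $g\ge0$, define the space-time resolvent $R$ and its majorant $\Gamma$ by
\begin{align*}
Rg(r,z)&:=\int_0^\infty\!\!\int_{\Rd}e^{-\lambda t}p_t(y)\,g(r+t,z+y)\,dy\,dt,\\
\Gamma g(r,z)&:=\int_0^\infty\!\!\int_{\Rd}e^{-\lambda t}k_t(y)\,g(r+t,z+y)\,dy\,dt.
\end{align*}
If $g\in\CD$, then $Rg$ is smooth with bounded derivatives, vanishes for large $r$, and satisfies $(\lambda-\partial_r-\frac12\Delta)Rg=g$. Integration by parts in $y$ gives
\begin{equation}\label{grad}
0\le Rg\le\Gamma g,\qquad|\nabla Rg|\le\Gamma g,\qquad g\in\CD.
\end{equation}

\begin{lemma}\label{small}
There is $\lambda>0$ such that $\Gamma w\le1/2$ on $H$.
\end{lemma}

\begin{proof}
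Since $\alpha<1/2$, we have $k_t(y)=(1+|y|/t)p_t(y)\le Ct^{-(d+1)/2}e^{-\alpha|y|^2/t}$ for $t\le1$. Also $N_h^{\alpha,+}(w)\le C\sqrt h+N_h^{\alpha,+}(|b|)\to0$. So there is $h>0$ with
\[
I_0(r,z)\le\tfrac14\ \text{ on }H,\qquad\text{where }\ I_a(r,z):=\int_a^{a+h}\!\!\int_{\Rd}k_t(y)\,w(r+t,z+y)\,dy\,dt.
\]
For $a>0$, the identities $p_{a+t}=p_a*p_t$ and $\nabla p_{a+t}=p_a*\nabla p_t$ imply $k_{a+t}\le p_a*k_t$. Therefore $I_a(r,z)\le\int p_a(v)I_0(r+a,z+v)\,dv\le\frac14$. With $\lambda=1/h$ we obtain
\[
\Gamma w\le\sum_{j\ge0}e^{-j}I_{jh}\le\frac1{4(1-e^{-1})}<\frac12.\qedhere
\]
\end{proof}

We fix this $\lambda$. The bound $\Gamma w\le1/2$ is all that will be used about $b$.

\section{Domination of Occupation Measures}

For Borel $g\ge0$ set
\[
Kg:=w\,\Gamma g,\qquad\nu(g):=\sum_{j=0}^\infty(\Gamma K^jg)(0,x).
\]
By monotone convergence, $\nu$ is a measure on $H$. Lemma \ref{small} gives
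\begin{equation}\label{half}
Kw\le\tfrac12w,\qquad\text{and hence}\qquad\nu(w)\le\sum_{j\ge0}2^{-j-1}=1.
\end{equation}
In particular, $\nu$ is finite and $b\in L^1(\nu)$. The \emph{occupation measure} of a probability measure $\bP$ on $\Omega$ is the finite measure
\[
\mu_{\bP}(g):=\bE\int_0^\infty e^{-\lambda t}g(t,X_t)\,dt.
\]

Let $\bP$ be a solution with drift $b$, and let $g\in\CD$. By It\^o's formula, the process
\begin{equation}\label{ito}
M_t:=e^{-\lambda t}Rg(t,X_t)+\int_0^te^{-\lambda u}(g-b\cdot\nabla Rg)(u,X_u)\,du
\end{equation}
equals $Rg(0,x)+\int_0^te^{-\lambda u}\nabla Rg(u,X_u)\cdot dW_u$. It is a martingale, since $\nabla Rg$ is bounded.

\begin{proposition}\label{dom}
If $\bP$ is a solution with a Borel drift $\beta$ such that $|\beta|\le|b|$, then $\mu_{\bP}\le\nu$.
\end{proposition}

\begin{proof}
Replacing $b$ by $\beta$ preserves the bound $\Gamma w\le1/2$, with the same $\lambda$, and can only decrease $\nu$. So we may assume $\beta=b$. Let
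\[
\tau_m:=\inf\Big\{t:\int_0^tw(u,X_u)\,du\ge m\Big\},\qquad\mu_m(g):=\bE\int_0^{\tau_m}e^{-\lambda t}g(t,X_t)\,dt.
\]
Then $\tau_m\le m$. By \eqref{int}, $\mu_m(w)\le m$ and $\tau_m\uparrow\infty$ a.s. For $g\in\CD$, the identity $\bE M_{\tau_m}=Rg(0,x)$ and \eqref{grad} give
\[
\mu_m(g)\le Rg(0,x)+\mu_m(b\cdot\nabla Rg)\le\Gamma g(0,x)+\mu_m(Kg).
\]
As a function of $g$, the last expression is a measure of mass at most $(1+m)/2$. By Lemma \ref{test}, it bounds $\mu_m(g)$ for every Borel $g\ge0$. We may therefore iterate. For $0\le g\le1$, using \eqref{half},
\[
\mu_m(g)\le\sum_{j<l}(\Gamma K^jg)(0,x)+\mu_m(K^lg)\le\nu(g)+2^{-l}m.
\]
Let $l\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Existence and Uniqueness of Weak Solutions}

\begin{proposition}\label{exist}
There is a solution with drift $b$.
\end{proposition}

\begin{proof}
Let $b_n:=b\,\mathbf 1_{\{|b|\le n,\ t\le n\}}$. Girsanov's theorem provides a solution $\bP_n$ with drift $b_n$. By Proposition \ref{dom}, $\mu_{\bP_n}\le\nu$, and by dominated convergence, $\nu(|b_n-b|)\to0$.

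\emph{Tightness.} Under $\bP_n$, the process $X-x$ is the sum of a Brownian motion and $A_t:=\int_0^tb_n(u,X_u)\,du$. Splitting the drift at height $m$, we get
\[
\bE_n\sup_{r,t\le T,\ |t-r|\le\delta}|A_t-A_r|\le m\delta+e^{\lambda T}\nu\big(|b|\mathbf 1_{\{|b|>m\}}\big).
\]
The right side does not depend on $n$, and tends to $0$ if we let $\delta\to0$ and then $m\to\infty$. Thus the modulus of continuity of $X$ on each $[0,T]$ tends to $0$ in $\bP_n$-probability, uniformly in $n$, and $(\bP_n)$ is tight. Pass to a subsequence converging weakly to some $\bP$.

For $g\in\CD$, the functional $\int_0^\infty e^{-\lambda t}g(t,X_t)\,dt$ is bounded and continuous on $\Omega$, so $\mu_{\bP}(g)\le\nu(g)$. Lemma \ref{test} yields $\mu_{\bP}\le\nu$. In particular, \eqref{int} holds under $\bP$. Clearly also $\bP(X_0=x)=1$.

\emph{Identification of the limit.} Fix $0\le r<t$ and $\xi\in\Rd$. Let $Z$ be a continuous function of finitely many $X_u$, $u\le r$, with $|Z|\le1$. For a Borel vector field $c\in L^1(\nu)$ put
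\[
F_c:=Z\Big[\exp\Big(i\xi\cdot\Big(X_t-X_r-\int_r^tc(u,X_u)\,du\Big)\Big)-e^{-|\xi|^2(t-r)/2}\Big].
\]
Then $\bE_nF_{b_n}=0$. If $\bQ$ is $\bP$ or one of the $\bP_n$, then $\mu_{\bQ}\le\nu$ gives
\[
\bE_{\bQ}|F_c-F_{c'}|\le C\,\nu(|c-c'|),\qquad C:=|\xi|e^{\lambda t}.
\]
If $c$ is bounded and continuous, then so is $F_c$, and therefore
\[
|\bE F_b|\le C\,\nu(|b-c|)+\lim_n|\bE_n(F_c-F_{b_n})|\le2C\,\nu(|b-c|).
\]
Such $c$ are dense in $L^1(\nu)$, so $\bE F_b=0$. As $Z$ is arbitrary, this means that
\[
\bE\big[e^{i\xi\cdot(W_t-W_r)}\,\big|\,\CM_r\big]=e^{-|\xi|^2(t-r)/2}.
\]
Hence the continuous adapted process $W$ is an $(\CM_t)$-Brownian motion under $\bP$.
\end{proof}

\begin{proposition}\label{unique}
Any two solutions $\bP$ and $\bP'$ with drift $b$ coincide.
\end{proposition}

\begin{proof}
Let $0=t_0<t_1<\cdots$. We show by induction on $j$ that $Y:=(X_{t_0},\dots,X_{t_j})$ has the same law under $\bP$ and $\bP'$. This is clear for $j=0$. Assume it for $j$, put $r:=t_j$, and let $Z$ be a Borel function of $Y$ with $0\le Z\le1$. Define a signed measure on $H$ by
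\[
\sigma(g):=\bE\Big[Z\int_r^\infty e^{-\lambda t}g(t,X_t)\,dt\Big]-\bE'\Big[Z\int_r^\infty e^{-\lambda t}g(t,X_t)\,dt\Big].
\]
By Proposition \ref{dom}, $|\sigma|\le2\nu$, so $|\sigma|(w)<\infty$.

Let $g\in\CD$, and choose $T>r$ such that $g$ and $Rg$ vanish from time $T$ on. For the martingale \eqref{ito}, the identity $\bE[Z(M_T-M_r)]=0$ reads
\[
\bE\Big[Z\int_r^\infty e^{-\lambda t}(g-b\cdot\nabla Rg)(t,X_t)\,dt\Big]=e^{-\lambda r}\,\bE\big[Z\,Rg(r,X_r)\big].
\]
The same holds under $\bP'$, and the right side depends only on the law of $Y$. Subtracting and using \eqref{grad}, we find
\[
|\sigma(g)|=|\sigma(b\cdot\nabla Rg)|\le|\sigma|(Kg).
\]
The measure $g\mapsto|\sigma|(Kg)$ is finite, so Lemma \ref{test} shows that it dominates $|\sigma|$. By \eqref{half},
\[
|\sigma|(w)\le|\sigma|(Kw)\le\tfrac12|\sigma|(w),
\]
and thus $\sigma=0$.

Consequently, for $f\in C_b(\Rd)$, we have $\bE[Zf(X_t)]=\bE'[Zf(X_t)]$ for almost every $t>r$. Both sides are continuous in $t$, so they agree at $t=t_{j+1}$. This completes the induction. Hence $\bP$ and $\bP'$ have the same finite-dimensional distributions.
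\end{proof}

Together with the reductions of Section 2, Propositions \ref{exist} and \ref{unique} prove Jin's theorem.

\begin{theorem}\label{main}
Let $d\ge1$, and suppose that $|b|\in\FK$ for some $\alpha\in(0,1/2)$. Then, for every $(s,x)\in[0,\infty)\times\Rd$, equation \eqref{sde} has a weak solution, and all weak solutions satisfying \eqref{int} have the same law. Equivalently, the martingale problem for $L_t=\frac12\Delta+b(t,\cdot)\cdot\nabla$ is well-posed. \qed
\end{theorem}

\end{document}
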